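\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Many plane curves violating the local-global principle]{Many plane curves over every number field violating the local-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G30; Secondary 14G12, 14H50}
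\keywords{Hasse principle, Brauer--Manin obstruction, plane curve, geometric sieve}

\begin{abstract}
Fix $d \ge 4$. There are about $H^N$ integral ternary forms of degree $d$ and height at most $H$, where $N=(d+1)(d+2)/2$. We prove unconditionally that at least $H^{N-d}(\log H)^{-O(1)}$ of them define smooth curves that have points everywhere locally but have a Brauer--Manin obstruction to the existence of a rational point. The analogous bound holds over every number field.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Fix a number field $k$ of degree $r$, with ring of integers $\OO$. For $\alpha \in \OO$, write $|\alpha|$ for the largest absolute value of a conjugate of $\alpha$. The \defi{height} $|f|$ of a polynomial over $\OO$ is the maximum of $|\alpha|$ over its coefficients $\alpha$. A ternary form $f$ of degree $d$ has
\[
	N = \frac{(d+1)(d+2)}{2}
\]
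coefficients, so the number of such forms of height at most $H$ has order of magnitude $H^{rN}$. Let $X_f \subset \PP^2_k$ be the curve $f=0$. A curve $X$ \defi{violates the local-global principle} if it has a point over every completion $k_v$ but no point over $k$. A class $\mathcal{A} \in \Br X$ gives a \defi{Brauer--Manin obstruction} if
\[
	\sum_v \inv_v \mathcal{A}(P_v) \ne 0 \qquad \text{for all } (P_v) \in \prod_v X(k_v).
\]
By the reciprocity law, this forces $X(k)$ to be empty.

Poonen~\cite{Poonen2010} showed how to construct a curve violating the local-global principle over any global field. Such curves are believed to be very common. For $k=\Q$ and $d \ge 4$, Poonen and Voloch~\cite{PV} proved that a positive proportion of the $X_f$ have points everywhere locally, and conjectured that those with a rational point have density $0$. It is also conjectured that every violation on a smooth projective curve comes from a Brauer--Manin obstruction; see \cite{Poonen2006} and \cite{Stoll2007}. Together these conjectures predict that a positive proportion of plane curves of each degree $d \ge 4$ violate the local-global principle because of the Brauer group.

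For $d=3$, Bhargava~\cite{Bhargava-cubics} proved that a positive proportion of plane curves over $\Q$ violate the principle. In higher degree there are examples and special families: see \cite{BLM}, \cite{Nguyen} and \cite{BruinCreutz} for quartics, \cite{Fujiwara} for a quintic, and \cite{HirakawaShimizu} and \cite{Hirakawa} for families in infinitely many degrees. Dietmann and Marmon~\cite{DM} deduced from the $abc$ conjecture that almost all locally soluble diagonal curves of degree $d \ge 6$ are violations; this family has $O(H^3)$ members. We know of no earlier lower bound for the number of Brauer--Manin obstructions whose exponent is comparable to $N$.

We prove a lower bound whose exponent is asymptotic to the predicted one as $d \to \infty$:

\begin{theorem}
\label{T:main}
Let $k$ be a number field of degree $r$, and let $d \ge 4$. There is a constant $C$ such that for all sufficiently large $H$ there are at least
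\[
	\frac{H^{r(N-d)}}{(\log H)^C}
\]
forms $f \in \OO[x,y,z]$ of degree $d$ and height at most $H$ for which $X_f$ is smooth, has a point over every $k_v$, and has a Brauer--Manin obstruction given by a single quaternion algebra. In particular, each such $X_f$ violates the local-global principle.
\end{theorem}

Over $\Q$, and up to logarithms, this gives $H^{11}$ of the $H^{15}$ quartics, $H^{16}$ of the $H^{21}$ quintics, and $H^{56}$ of the $H^{66}$ curves of degree $10$. It falls short of a positive proportion by a factor $H^{d}(\log H)^C$.

\begin{remark}
The count is not inflated by different equations for a few curves. Isomorphic smooth plane curves of degree $d \ge 4$ are projectively equivalent, so the forms defining one curve lie on a $9$-dimensional variety of bounded degree, and $O(H^{9r})$ of them have height at most $H$. Theorem~\ref{T:main} therefore yields at least $H^{r(N-d-9)}(\log H)^{-O(1)}$ isomorphism classes.
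\end{remark}

Our forms restrict to a norm $a^2-cb^2$ on a fixed conic. Obstructions arising from norm equations of this kind are classical; see \cite{BSD}, for instance. The difficulty in counting them is that the local invariants can be nonconstant at the primes dividing the resultant of $a$ and $b$, and a typical resultant has many prime factors. We deal with this by choosing $c$ after $a$ and $b$, so that all these primes split in $k(\sqrt{c})$. The pigeonhole principle gives such a $c$ of size at most a power of $\log H$, so we can afford to prescribe the curve modulo $c^2$.

\section{Proof}\label{S:proof}

Fix $k$ and $d \ge 4$. For a nonzero prime $\pp$ of $\OO$, let $\OO_\pp \subset k_\pp$ be the completions, let $\F_\pp$ be the residue field, and let $\Nm \pp = \#\F_\pp$. A vector over $\OO_\pp$ is \defi{primitive} if it is nonzero modulo $\pp$. Fix an even positive integer $M$ that is divisible by the discriminant of $k$ and by every prime up to a bound that is sufficiently large in terms of $k$ and $d$.

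Put
\[
	Q = y^2-xz, \qquad \nu(s,t) = (s^2,st,t^2).
\]
Over any field, $\nu$ is an isomorphism from $\PP^1$ to the smooth conic $Q=0$. For a ternary form $g$, let $g^\nu$ be the binary form $g \circ \nu$; it vanishes if and only if $Q$ divides $g$. Fix a linear map $q \mapsto \tilde{q}$ from binary forms of degree $2d$ to ternary forms of degree $d$ that takes monomials to monomials and satisfies $\tilde{q}^{\,\nu}=q$. We will use the forms
\begin{equation}\label{E:f}
	f = m^2 \tilde{q} + Qh, \qquad \text{where } q = a^2-cb^2 \text{ and } m=Mc.
\end{equation}
Here $a,b \in \OO[s,t]$ are forms of degree $d$, $h \in \OO[x,y,z]$ is a form of degree $d-2$, and $c$ is a positive integer.

The first lemma provides a model for $h$ at the primes dividing $c$.

\begin{lemma}
\label{L:local form}
For each prime $\pp \nmid 2$, there is a form $h_\pp \in \OO_\pp[x,y,z]$ of degree $d-2$ such that
\begin{enumerate}
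\item[(a)] $h_\pp(P) \not\equiv 0 \pmod{\pp^2}$ for every primitive $P \in \OO_\pp^3$, and
\item[(b)] $-h_\pp^\nu(s,t)$ is a nonzero square modulo $\pp$ for every primitive $(s,t) \in \OO_\pp^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta$ of degree $d-2 \ge 2$ over $\F_\pp$, and let
\[
	\bar{h} = -\Nm_{\F_\pp(\theta)/\F_\pp}(x - 2\theta y + \theta^2 z).
\]
Then $-\bar{h}^\nu$ is the square of the norm of $s-\theta t$, so any lift of $\bar{h}$ satisfies~(b). If $d \ge 5$, then $1$, $-2\theta$, $\theta^2$ are linearly independent over $\F_\pp$, so $\bar{h}$ has no zero in $\PP^2(\F_\pp)$, and any lift satisfies~(a).

If $d=4$, then $\bar{h}=0$ is a pair of distinct conjugate lines, and their intersection is its only $\F_\pp$-point. Represent this point by a vector $\bar{P}$. The partial derivatives of $\bar{h}$ vanish at $\bar{P}$, so a given lift of $\bar{h}$ takes the same value modulo $\pp^2$ at all lifts of $\bar{P}$. If that value is $0$, add to the lift a uniformizer times a monomial that is nonzero at $\bar{P}$. Then (a) holds.
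\end{proof}

Call a ternary form of degree $d$ over a field \defi{decomposable} if, over the algebraic closure, it is a product of two forms each of degree at least $2$. The zero form counts as decomposable.

\begin{lemma}
\label{L:obstruction}
Let $f$ be as in~\eqref{E:f}, where $R=\Res(a,b)$ is nonzero and $c$ is a product of two distinct prime numbers not dividing $M$. Suppose that
\begin{enumerate}
\item at every real place, $a(1,0)$ and $b(1,0)$ are positive, and $a(0,1)$ and $b(0,1)$ are negative;
\item $c$ is a square in $k_\pp$ for every $\pp \mid MR$;
\item $h(1,0,0) \notin \pp$ for every $\pp \mid M$;
\item for every $\pp \mid c$ we have $h \equiv \epsilon_\pp h_\pp \pmod{\pp^2}$ with $\epsilon_\pp \in \OO_\pp^\times$, and $\epsilon_\pp$ is a nonsquare for exactly one such $\pp$;
\item for every $\pp \nmid m$, the reduction of $f$ modulo $\pp$ is not decomposable; and
\item $X=X_f$ is smooth.
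\end{enumerate}
Then $X(k_v) \ne \emptyset$ for all $v$, and the quaternion algebra $\mathcal{A} = (c, Q/x^2)$ defines a class in $\Br X$ that gives a Brauer--Manin obstruction.
\end{lemma}

\begin{proof}
We begin with the local points. Complex places need no argument. At a real place, (1) shows that $a+\sqrt{c}\,b$ vanishes at some $(s,t)$ on the segment from $(1,0)$ to $(0,1)$, and then $\nu(s,t) \in X(k_v)$.

At a prime $\pp$, Hensel's lemma reduces us to finding a smooth $\F_\pp$-point on the reduction. If $\pp \mid m$, then $f \equiv Qh \pmod{\pp}$, and $h(1,0,0) \notin \pp$ by (3), or by (4) and Lemma~\ref{L:local form}(b). So $(1:0:0)$ is such a point. If $\pp \nmid m$, then by (5) the reduction of $f$ is either absolutely irreducible or the product of a linear form and an absolutely irreducible form of degree $d-1 \ge 3$. In both cases it defines a geometrically reduced curve with a geometrically integral component over $\F_\pp$. This component has $\Nm\pp + O_d(\sqrt{\Nm\pp})$ points by the Weil bound, and the curve has at most $d^2$ singular points. Since $\pp \nmid M$, the field $\F_\pp$ is large enough for a smooth point to exist.

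Next we check that $\mathcal{A} \in \Br X$. Let $K \supseteq k$ be a field. If $P \in X(K)$ and $Q(P)=0$, then $P=\nu(s,t)$ for some $(s:t) \in \PP^1(K)$ with $a(s,t)^2 = c\, b(s,t)^2$. We have $b(s,t) \ne 0$ because $R \ne 0$. Thus
\begin{equation}\label{E:square}
	\text{if $P \in X(K)$ and $Q(P)=0$, then $c$ is a square in $K$.}
\end{equation}
So $\mathcal{A}$ has trivial residue at each closed point where $Q$ vanishes. At the other closed points $Q/x^2$ has even order, so the residue is again trivial. Hence $\mathcal{A} \in \Br X$.

Now let $P \in X(k_v)$. If $c$ is a square in $k_v$, then $\mathcal{A}(P)=0$. This covers the archimedean places and, by (2), the primes dividing $MR$. So assume that $v$ is a prime $\pp \nmid MR$ and that $c$ is not a square in $k_\pp$. Represent $P$ by a primitive vector. By~\eqref{E:square}, $Q(P) \ne 0$, and $\mathcal{A}(P)$ is the class of $(c,Q(P))$.

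First suppose that $\pp \nmid c$. If $Q(P) \equiv 0 \pmod{\pp}$, then $P$ reduces to $\nu(s,t)$ for a zero $(s:t) \in \PP^1(\F_\pp)$ of $a^2-cb^2$. Since $c$ is a nonsquare in $\F_\pp$, this is a common zero of $a$ and $b$, contradicting $\pp \nmid R$. So $c$ and $Q(P)$ are units at an odd prime, and $\mathcal{A}(P)=0$.

Now suppose that $\pp \mid c$. Then $\pp$ is odd, $c$ is a uniformizer at $\pp$, and $m^2 \in \pp^2$. So $Q(P)h(P) \equiv 0 \pmod{\pp^2}$, and Lemma~\ref{L:local form}(a) gives $Q(P) \equiv 0 \pmod{\pp}$. It follows that the first or last coordinate of $P$ is a unit, which we scale to be $1$. If $P=(1,y,z)$, put $(s,t)=(1,y)$, and if $P=(x,y,1)$, put $(s,t)=(y,1)$. In either case
\[
	P \equiv \nu(s,t) \pmod{Q(P)\OO_\pp}.
\]
Hence $\tilde{q}(P) = q(s,t) + Q(P) w$ for some $w \in \OO_\pp$, and the equation $f(P)=0$ becomes
\[
	Q(P) \bigl( -h(P) - m^2 w \bigr) = m^2 \bigl( a(s,t)^2 - c\, b(s,t)^2 \bigr).
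\]
The second factor on the left is congruent to $-\epsilon_\pp h_\pp^\nu(s,t)$ modulo $\pp$, so by Lemma~\ref{L:local form}(b) it is $\epsilon_\pp$ times the square of a unit. The right side is therefore nonzero, and it is a norm from $k_\pp(\sqrt{c})$. So $\mathcal{A}(P) = (c,\epsilon_\pp)$, which is nontrivial exactly when $\epsilon_\pp$ is a nonsquare.

By (4), the sum of the local invariants is $1/2$ for every choice of local points.
\end{proof}

It remains to count the forms to which Lemma~\ref{L:obstruction} applies. The next two lemmas will take care of condition~(5). Let
\[
	n = \binom{d}{2} = N-2d-1
\]
be the number of coefficients of $h$.

\begin{lemma}
\label{L:codimension}
Let $f_0$ be a ternary form of degree $d$ over a field $K$, with $f_0^\nu \ne 0$. The forms $h$ over $\overline{K}$ for which $f_0+Qh$ is decomposable lie in a closed subset of $\A^n$ of codimension at least $4$. If $K$ is finite, then $O_d((\#K)^{n-4})$ of them are defined over $K$.
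\end{lemma}

\begin{proof}
Suppose that $f_0+Qh=g_1g_2$ over $\overline{K}$, with $\deg g_1=e$ and $2 \le e \le d-2$. Then $g_1^\nu g_2^\nu = f_0^\nu$. So after rescaling $g_1$ and $g_2$, the pair $(g_1^\nu,g_2^\nu)$ belongs to a fixed list of at most $2^{2d}$ pairs. Each pair determines $g_1$ and $g_2$ up to multiples of $Q$, so it confines $(g_1,g_2)$ to an affine space of dimension
\[
	\binom{e}{2} + \binom{d-e}{2} = n - e(d-e) \le n-4.
\]
On this space, $h=(g_1g_2-f_0)/Q$ is a polynomial map of degree at most $2$. The closure of its image has dimension at most $n-4$ and degree at most $2^n$. Finally, a subvariety of $\A^n_{\overline{K}}$ of dimension $j$ and degree $D$ contains at most $D(\#K)^j$ points of $K^n$.
\end{proof}

For $T \ge 1$, let $B(T) = \{\alpha \in \OO : |\alpha| \le T\}$. Nonzero elements of a nonzero ideal $\fa$ satisfy $|\alpha| \ge (\Nm\fa)^{1/r}$, so by Minkowski's second theorem all the successive minima of $\fa$ have order $(\Nm\fa)^{1/r}$. Consequently, for each $\alpha_0 \in \OO$,
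\begin{equation}\label{E:lattice}
	\#\{\alpha \in B(T) : \alpha \equiv \alpha_0 \bmod \fa\} \ll \frac{T^r}{\Nm\fa} + 1.
\end{equation}
When $T^r/\Nm\fa$ is sufficiently large, the left side is also $\gg T^r/\Nm\fa$, even if the sign of $\alpha$ is prescribed at each real place. The implied constants here depend only on $k$. We will also use the fact that a nonzero polynomial of degree $D$ vanishes on a proportion at most $D/\min_i \#S_i$ of a finite product set $\prod_i S_i$.

From now on, $H$ is sufficiently large. Call a prime $\pp$ \defi{large} if $\Nm\pp > H^{1/4}$, and \defi{small} otherwise. The following is Ekedahl's sieve~\cite{Ekedahl}, with uniformity in an extra parameter $c$. The argument is adapted from \cite[Lemma~5.1]{Poonen2003}.

\begin{lemma}
\label{L:large primes}
Let $F,G \in \OO[u,x_1,\ldots,x_j]$ be nonzero polynomials that are relatively prime over $k$. Let $c$ be an integer with $\log H \le c \le H$, and let $T_1,\ldots,T_j \in [H^{1/3},H]$. The proportion of $\xi \in \prod_i B(T_i)$ for which $F(c,\xi)$ and $G(c,\xi)$ lie in a common large prime is $O(H^{-1/4})$, with implied constant depending only on $k$, $F$, and $G$.
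\end{lemma}

\begin{proof}
A fixed element of $k^\times$ is a unit at every large prime once $H$ is large enough. So we may factor $F$ and $G$, and assume that they are irreducible over $k$. Use induction on $j$. If $j=0$, the ideal $(F,G)$ contains a nonzero constant, and the proportion is $0$.

Let $j \ge 1$. If neither polynomial involves $x_j$, apply the inductive hypothesis. If both do, their resultant with respect to $x_j$ is a nonzero element of $(F,G)$ not involving $x_j$, and we may replace $F$ by each of its irreducible factors in turn. So assume that $G$ involves $x_j$ and $F$ does not. View $G$ as a polynomial in $x_j$, and choose a coefficient $G_0$ not divisible by $F$.

Write $\xi=(\xi',\xi_j)$. By induction, we may discard the $\xi'$ for which $F(c,\xi')$ and $G_0(c,\xi')$ lie in a common large prime. Since $c \ge \log H$, substituting $u=c$ in $F$ gives a nonzero polynomial, so we may also discard the $\xi'$ with $F(c,\xi')=0$. For each remaining $\xi'$, the element $F(c,\xi')$ is nonzero and has norm $H^{O(1)}$, so it lies in $O(1)$ large primes $\pp$. Modulo each of these, $G(c,\xi',x_j)$ is a nonzero polynomial in $x_j$. By~\eqref{E:lattice}, it vanishes modulo $\pp$ for a proportion $O(1/\Nm\pp + T_j^{-r}) = O(H^{-1/4})$ of the $\xi_j \in B(T_j)$.
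\end{proof}

\begin{lemma}
\label{L:pairs}
There is a constant $C_1$ with the following property. For every $T \in [H^{1/3},H]$, there are $\gg T^{r(2d+2)}$ pairs $(a,b)$ of binary forms of degree $d$ over $\OO$, of height at most $T$, such that
\begin{enumerate}
\item[(a)] $R=\Res(a,b)$ is nonzero, and condition~\textup{(1)} of Lemma~\ref{L:obstruction} holds;
\item[(b)] $a$ and $b$ are linearly independent modulo every prime; and
\item[(c)] condition~\textup{(2)} of Lemma~\ref{L:obstruction} holds for some $c \in [\log H, (\log H)^{C_1}]$ that is a product of two distinct prime numbers not dividing $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the set $\mathcal{P}$ of pairs of height at most $T$ that satisfy the sign condition~(1) and the congruences $a \equiv s^d$ and $b \equiv t^d \pmod{M}$. It has $\asymp T^{r(2d+2)}$ elements, and each of them is linearly independent modulo every $\pp \mid M$.

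The proportion of pairs over $\F_\pp$ that are linearly dependent is at most $2(\Nm\pp)^{-d}$. So for a small prime $\pp \nmid M$, the estimate~\eqref{E:lattice} and the accompanying lower bound show that a proportion $O((\Nm\pp)^{-d})$ of $\mathcal{P}$ is dependent modulo $\pp$, with implied constant independent of $M$. By the choice of $M$, these proportions have sum less than $1/2$. For the large primes, apply Lemma~\ref{L:large primes} to the minors $a_0b_1-a_1b_0$ and $a_2b_3-a_3b_2$ in the coefficients of $a$ and $b$. Also, $R=0$ for a proportion $O(T^{-r})$ of $\mathcal{P}$. Hence at least a third of $\mathcal{P}$ satisfies (a) and~(b).

For $R \ne 0$, let $\omega(R)$ be the number of primes of $\OO$ dividing $R$. Only $O(1)$ of them are large. The resultant is a nonzero polynomial modulo every $\pp$, since $\Res(s^d,t^d)=\pm 1$, so a given small prime $\pp$ divides $R$ for $O(T^{r(2d+2)}/\Nm\pp)$ pairs of height at most $T$. Therefore
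\[
	\sum_{(a,b) \in \mathcal{P},\ R \ne 0} \omega(R) \ll T^{r(2d+2)} \log\log H.
\]
So there is a constant $C_0 \ge 1$, independent of $T$ and $H$, such that at least a quarter of $\mathcal{P}$ satisfies (a), (b), and $\omega(R) \le C_0 \log\log H$.

Fix such a pair, and let $S$ be the set of prime numbers lying below a prime dividing $MR$. Then $\#S \le C_0 \log\log H + O(1)$, so the group
\[
	\prod_{\ell \in S} \Z_\ell^\times / \Z_\ell^{\times 2}
\]
has order $O((\log H)^{C_0})$. The interval $(\log H, (\log H)^{C_0+2}]$ contains more than $(\log H)^{C_0+1}$ prime numbers outside $S$, so two of them have the same image in this group. Their product $c$ is a square in $\Q_\ell$ for every $\ell \in S$. Thus (c) holds with $C_1=2C_0+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $T = H^{1/2} (\log H)^{-2C_1}$. Let $\mathcal{B}$ be the set of all triples $(a,b,h)$ with $|a|,|b| \le T$ and $|h| \le H/4$. Since $(d+1)+n = N-d$, we have
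\[
	\#\mathcal{B} \asymp T^{r(2d+2)} H^{rn} = H^{r(N-d)} (\log H)^{-O(1)}.
\]
For a triple in $\mathcal{B}$ and any $c \le (\log H)^{C_1}$, the form~\eqref{E:f} has height at most $O(c^3T^2) + H/2$, which is at most $H$.

\emph{Small primes.}
For each pair $(a,b)$ given by Lemma~\ref{L:pairs}, choose $c$ as in part~(c) of that lemma, and put $m=Mc$. By the Chinese remainder theorem, there is a residue class of forms $h$ modulo $m^2$ on which conditions (3) and~(4) of Lemma~\ref{L:obstruction} hold. Let $\mathcal{H}$ be the set of $h$ in this class with $|h| \le H/4$. Then $\#\mathcal{H} \asymp (H/m^2)^{rn}$.

By Lemma~\ref{L:pairs}(b), the form $q=(a+\sqrt{c}\,b)(a-\sqrt{c}\,b)$ is nonzero modulo every prime. So if $\pp \nmid m$, Lemma~\ref{L:codimension} applies to the reduction of $m^2\tilde{q}$. If $\pp$ is also small, then \eqref{E:lattice} with $\fa=m^2\pp$ shows that $f$ is decomposable modulo $\pp$ for a proportion $O((\Nm\pp)^{-4})$ of $\mathcal{H}$. The implied constant depends only on $k$ and $d$, so by the choice of $M$ these proportions have sum less than $1/2$.

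Letting $(a,b)$ vary, we obtain a subset $\mathcal{G} \subset \mathcal{B}$ with
\begin{equation}\label{E:good}
	\#\mathcal{G} \ge (\log H)^{-O(1)}\, \#\mathcal{B}
\end{equation}
whose elements, with the chosen values of $c$, satisfy all the hypotheses of Lemma~\ref{L:obstruction} except possibly (5) at large primes and~(6).

\emph{Large primes and smoothness.}
The decomposable forms are the points of a closed subset of $\A^N_{\OO}$, namely the cone over the images of the multiplication maps between projective spaces of forms. Take its inverse image under
\[
	(u,a,b,h) \longmapsto M^2u^2\, \widetilde{(a^2-ub^2)} + Qh,
\]
intersect with the open set $u \ne 0$, and let $Y$ be the closure of the result. The generic fiber $Y_k$ has codimension at least $2$. Indeed, where $u \ne 0$ and $a^2 \ne ub^2$, this follows from Lemma~\ref{L:codimension}, and the locus where $u \ne 0$ and $a^2=ub^2$ has codimension $d+1$. So the ideal of $Y_k$ contains two nonzero relatively prime polynomials $F$ and $G$. After multiplying them by a constant, we may assume that they have coefficients in $\OO$ and vanish on $Y$.

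Fix an integer $c \in [\log H, (\log H)^{C_1}]$. No large prime divides $c$. So if the form~\eqref{E:f} is decomposable modulo a large prime, that prime contains the values of $F$ and $G$ at $(c,a,b,h)$. By Lemma~\ref{L:large primes}, this happens for a proportion $O(H^{-1/4})$ of $\mathcal{B}$.

Over $\overline{k}$, every binary form of degree $2d$ is a product of two forms of degree $d$, and so can be written as $a^2-cb^2$. Hence every ternary form of degree $d$ over $\overline{k}$ has the shape~\eqref{E:f}. The discriminant of $f$ is therefore a nonzero polynomial of bounded degree in the coefficients of $a$, $b$, and $h$, and it vanishes on a proportion $O(T^{-r})$ of $\mathcal{B}$.

Summing over the at most $(\log H)^{C_1}$ values of $c$ and comparing with~\eqref{E:good}, we find that at least half of the triples in $\mathcal{G}$ satisfy all the hypotheses of Lemma~\ref{L:obstruction}.

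\emph{Multiplicities.}
To finish, we show that a given form $f$ arises from at most $(\log H)^{O(1)}$ triples in $\mathcal{G}$. We may fix $c$. Then $f$ determines $q=m^{-2}f^\nu$, and hence $h$. The field $L=k(\sqrt{c})$ is quadratic over $k$, because $c$ is a uniformizer at the primes dividing it. So $(a,b)$ is determined by
\[
	g = a+\sqrt{c}\,b \in \OO_L[s,t].
\]
Since $g$ divides $q \ne 0$, there are at most $2^{2d}$ possibilities for $g$ up to a factor in $L^\times$.

The coefficients of $g$ satisfy $g_ib_j-g_jb_i = a_ib_j-a_jb_i$, so by Lemma~\ref{L:pairs}(b) they generate the unit ideal of $\OO_L$. Thus two proportional choices of $g$ differ by a unit of $\OO_L$. This unit is a quotient of two algebraic integers whose conjugates have absolute value at most $H$, so it has logarithmic Weil height $O(\log H)$.

By Northcott's theorem, the number of roots of unity in $L$ is bounded above in terms of $[L:\Q]=2r$, and the heights of the other units are bounded below by a positive constant depending only on $r$. Packing balls in the logarithmic embedding shows that there are $O((\log H)^{2r-1})$ units of height $O(\log H)$, uniformly in $c$. This gives the required bound on multiplicities, and the theorem follows.
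\end{proof}

\section{Other approaches to counting curves without rational points}
\label{S:other approaches}

\subsection{Averages of Selmer groups}

Positive proportions are known in families whose locally soluble coverings can be parametrized by integral orbits and counted. This is the method of \cite{Bhargava-cubics} for plane cubics, and of \cite{Bhargava-hyperelliptic} and \cite{BGW} for hyperelliptic curves over $\Q$. Bhargava, Shankar, and Wang~\cite{BSW} have extended the hyperelliptic results to global fields of characteristic not $2$. We do not know of such a count for the family of all plane curves of a given degree $d \ge 4$.

The proof of Theorem~\ref{T:main} needs no upper bound on a Selmer group, because it exhibits the Brauer class. The price is the requirement that $f^\nu$ be a norm. Over $\Q$, we use about $H^{d+1}$ of the $H^{2d+1}$ possible restrictions to the conic, and this accounts for the entire loss of a power of $H$.

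\subsection{Height inequalities}

One can also try to exclude rational points by bounding their heights, as Dietmann and Marmon~\cite{DM} do with the $abc$ conjecture. Proofs of the Bombieri--Lang conjecture and of Vojta's conjecture have recently been announced; see the reports in \cite{Announce1} and \cite{Announce2}. We have not used them. Statements of that kind are natural tools for showing that $X_f(k)$ is empty for most $f$, and could give more violations than Theorem~\ref{T:main} does. They are statements about rational points, however, and are not known to imply that any Brauer--Manin set is empty.

\end{document}
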